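\documentclass[aps,onecolumn,pre]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Learning coherences exactly from six photon cumulants of a quantum heat engine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the problem of recovering the noise-induced coherences of a cavity-coupled four-level quantum heat engine from its photon exchange statistics. The existing protocol applies a nearest-neighbor classifier to ratios of coherent and incoherent cumulants, and places the hot-bath coherence in one of four intervals with an accuracy of $82.82\%$. We prove that no rule based on these ratios can be free of error. The same cumulants, left undivided, give both coherences and all three temperatures exactly for almost every engine, through explicit formulas. We then dispense with the incoherent reference engine. For almost every engine the first six cumulants determine all five parameters uniquely, and six cannot be lowered to five. At known temperatures the sharp number is three. All results are analytical.
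\end{abstract}

\maketitle

\section{Introduction}

The number of quanta that a small system exchanges with its surroundings is a random variable. Its cumulants carry information about the system which the mean flux does not, and full counting statistics (FCS) computes them once the generator of the dynamics is given \cite{esposito}.

One property that leaves a mark on the cumulants is noise-induced coherence, which appears when a bath drives two interfering transitions \cite{scully}. Its effect on flux, power and fluctuations has been worked out for a four-level quantum heat engine (QHE) coupled to a cavity \cite{rahav,harbola,goswami,giri} and for absorption refrigerators \cite{holubec}. In the QHE it is described by two parameters, $p_h$ and $p_c$, one for each bath. These are hard to control, so it is natural to ask whether they can be read off the photon statistics.

Sarmah and Goswami \cite{sg} posed this question with $p_c$ and the three temperatures unknown. Their inputs were the first four cumulants, each divided by its value in the absence of coherence. Regression for $p_h$ did not succeed. A $K$-nearest-neighbor (KNN) classifier assigned $p_h$ to the correct one of four equal intervals in at best $82.82\%$ of noise-free validation cases. Cumulants have since been used to classify the ergotropy of a quantum battery \cite{thakuria}, but we know of no improvement on the coherence problem.

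The closest analytical work is the inverse counting statistics of Bruderer \emph{et al.} \cite{bruderer}, developed further by Stegmann and K\"onig \cite{stegmann}. From them we take the idea of passing from finitely many cumulants to the characteristic polynomial of the generator. That method can return several generators. Whether the physical parameters of a given model are unique, and how few cumulants fix them, are separate questions.

In this work we answer both for the QHE. We recover the exact values of $p_h$ and $p_c$ from the same cumulants that enter the ratios of Ref.~\cite{sg}. Our main result is that six cumulants of the coherent engine alone suffice, with no thermometry and no reference engine, and that six is minimal.

Section~\ref{model} describes the engine and Sec.~\ref{fcs} derives its characteristic polynomial. Section~\ref{learn} constructs the inverse mappings and proves their limits, and Sec.~\ref{conc} concludes. Two algebraic lemmas are proved in the Appendix.

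\section{Four-Level Engine: Model}
\label{model}

Two degenerate states $|1\rangle,|2\rangle$ of energy $E_1$ are coupled at rate $r$ to $|a\rangle$ by a hot bath and to $|b\rangle$ by a cold bath. A cavity mode couples $|a\rangle$ and $|b\rangle$ with strength $g$, and $\rho_{12}$ dephases at rate $\tau$. Let $n_h,n_c,n_\ell$ be the Bose occupations at the gaps $E_a-E_1$, $E_b-E_1$, $E_a-E_b$ and the temperatures $T_h,T_c,T_\ell$. We measure time in units of $1/r$ and write
\begin{gather}
h=n_h,\quad c=n_c,\quad H=2(1+h),\quad K=2(1+c),\quad N=h+c,\quad \Delta=h-c,\quad p=p_h,\quad q=p_c,\nonumber\\
u=g^2(1+n_\ell)/r,\quad v=g^2n_\ell/r,\quad \sigma=u+v,\quad \gamma=u-v=g^2/r,\quad t=\tau/r .
\end{gather}
The difference $\rho_{11}-\rho_{22}$ decouples. On the vector $(\rho_{11}+\rho_{22},\rho_{aa},\rho_{bb},2\Re\rho_{12})$, the generator with photon counting field $\lambda$ is
\begin{equation}
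\label{L}
\mathcal L(\lambda)=\begin{pmatrix}
-N&H&K&-ph-qc\\
h&-H-u&ve^{-\lambda}&ph\\
c&ue^{\lambda}&-K-v&qc\\
-ph-qc&pH&qK&-N-t
\end{pmatrix}.
\end{equation}
This is the generator given in Ref.~\cite{giri}, with the dephasing term of Ref.~\cite{sg}. (The matrix printed as Eq.~(4) in the arXiv version of Ref.~\cite{sg} has some hot and cold entries and factors of two misplaced, and does not conserve the trace. All our statements concern the trace-conserving form.)

As in Ref.~\cite{sg}, the energies and $r,g,\tau$ are known, so $\gamma>0$ and $t>0$ are fixed. An \emph{engine} is a point $\theta=(h,c,\sigma,p,q)$ with $h,c>0$, $\sigma>\gamma$ and $p,q\in[0,1]$. The triple $(h,c,\sigma)$ is equivalent to the three temperatures.

We call $\mathcal B$ the parameter box of Ref.~\cite{sg}. It has $(E_1,E_b,E_a)=(0.5,2,3)$, $g=1$, $r=\tau=0.1$, $T_c\in[0.4,2.5]$, $T_h\in[3,4.5]$ and $T_\ell\in[1,7]$. On $\mathcal B$,
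\begin{equation}
\label{box}
\gamma=10,\qquad t=1,\qquad 0.76<h<1.35,\qquad c<1.22,\qquad v>5.8 .
\end{equation}
``Almost every'' refers to Lebesgue measure. We often use the fact that a nonzero rational function vanishes only on a null set.

\section{Analytical Full Counting Statistics}
\label{fcs}

In the basis $(|1\rangle\pm|2\rangle)/\sqrt2$ the dynamics is that of an irreducible four-state rate equation, as in related models \cite{holubec}. The bath rates acquire factors $1\pm p$ and $1\pm q$, and the two new states are connected at rate $t/2$. Hence zero is a simple eigenvalue of $\mathcal L(0)$. It continues analytically to the cumulant generating function $S(\lambda)$. We write
\begin{equation}
j_n=\partial_\lambda^nS(0),\qquad j_n^o=j_n|_{p=q=0},\qquad C^{(n)}=j_n/j_n^o ,
\end{equation}
and call the engine with $p=q=0$ and the same temperatures the \emph{reference engine}.

Put $\alpha=uhK$, $\beta=vcH$ and $\omega(\lambda)=\alpha(e^\lambda-1)+\beta(e^{-\lambda}-1)$. The upper left $3\times3$ block $D$ of $s-\mathcal L$ has determinant $sM(s)-\omega$, where
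\begin{gather}
M=s^2+Gs+Z,\qquad G=\sigma+N+H+K=\sigma+3N+4,\nonumber\\
Z=\sigma N+uK+vH+Hc+Kh+HK=2\sigma(N+1)-\gamma\Delta+6N+8hc+4 .
\label{M}
\end{gather}
We also need three linear polynomials,
\begin{gather}
W_h=h(s+\sigma+K)+H(s+v+c+K),\qquad W_c=c(s+\sigma+H)+K(s+u+h+H),\nonumber\\
W_k=2hc(s+\sigma)+\alpha+\beta .
\label{W}
\end{gather}
The full determinant is affine in the variables $X=hp^2$, $Y=cq^2$ and $k=pq$:
\begin{gather}
\det(s-\mathcal L)=sR(s)-Q(s)\,\omega(\lambda),\nonumber\\
R=(s+N+t)M-XW_h-YW_c-kW_k,\qquad Q=(1+k)s+N+t-X-Y .
\label{char}
\end{gather}

To see this, let $\mathbf a_h=(-1,1,0)^T$, $\mathbf a_c=(-1,0,1)^T$, $\mathbf r_h=(-h,H,0)$ and $\mathbf r_c=(-c,0,K)$. Then $D=D_\ell+\mathbf a_h\mathbf r_h+\mathbf a_c\mathbf r_c$, where $D_\ell$ contains only $s$ and the cavity rates. Expansion in the last row and column gives
\[
\det(s-\mathcal L)=(s+N+t)\det D-(p\,\mathbf r_h+q\,\mathbf r_c)\,\mathrm{adj}(D)\,(ph\,\mathbf a_h+qc\,\mathbf a_c).
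\]
By the matrix determinant lemma, $\mathbf r_h\mathrm{adj}(D)\mathbf a_h$ is the part of $\det D$ that is linear in the rates $(h,H)$, namely $sW_h-\omega$. Likewise $\mathbf r_c\mathrm{adj}(D)\mathbf a_c=sW_c-\omega$. In the two mixed terms, row and column operations on the bordered determinant replace $D$ by $D_\ell$, so that
\[
\mathbf r_h\mathrm{adj}(D)\mathbf a_c=s[h(s+\sigma)+Hve^{-\lambda}],\qquad
\mathbf r_c\mathrm{adj}(D)\mathbf a_h=s[c(s+\sigma)+Kue^{\lambda}] .
\]
Together they contribute $-ks(W_k+\omega)$, which proves Eq.~(\ref{char}).

Write $R=s^3+R_2s^2+R_1s+R_0$, $I=\sigma+4N$ and $Q_0=Q(0)=t+h(1-p^2)+c(1-q^2)>0$. Then
\begin{align}
R_2&=I+4+t,\nonumber\\
R_1&=Z+(N+t)(\sigma+2)+(3N+2)Q_0+3(cX+hY)-2hck,\nonumber\\
R_0&=Q_0Z+X(\sigma c+uK)+Y(\sigma h+vH)-k(2\sigma hc+\alpha+\beta)\nonumber\\
&=Q_0Z+(p-q)\left[(\sigma hc+\alpha)p-(\sigma hc+\beta)q\right].
\label{R}
\end{align}
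Here $R_0>0$, because all nonzero eigenvalues of $\mathcal L(0)$ have negative real part. With $f(s)=R/Q=\sum_nf_ns^n$, the generating function solves $Sf(S)=\omega$. Differentiating at $\lambda=0$ gives
\begin{equation}
\label{cum}
f_0j_1=\alpha-\beta,\qquad f_0j_2+2f_1j_1^2=\alpha+\beta,\qquad f_0j_3+6f_1j_1j_2+6f_2j_1^3=\alpha-\beta,\qquad\dots
\end{equation}
The flux was already known analytically \cite{goswami}. In the $n$th equation, $j_n$ has coefficient $f_0$ and $f_{n-1}$ has coefficient $n!\,j_1^n$. Thus every cumulant is a rational function of $\theta$. For given $\alpha\neq\beta$, the lists $(j_1,\dots,j_n)$ and $(f_0,\dots,f_{n-1})$ determine each other.

\section{Exact learning of the coherences}
\label{learn}

\subsection{Limits of the ratio mappings}

We first show that the inputs of Ref.~\cite{sg} have to be changed if $p_h$ is to be learned exactly.

\medskip\noindent\textbf{Result 1.} \emph{Draw the engine from any positive density on $\mathcal B$. Every measurable function of $C^{(1)},\dots,C^{(4)}$ equals $p_h$ with probability zero. The error probability of any classifier into the four equal intervals of $p_h$ that uses these ratios is bounded below by a positive constant, independent of the classifier.}
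\medskip

Fix $p>0$. We show that the Jacobian of the four ratios with respect to $(h,c,\sigma,q)$ is not identically zero. It is rational, so we may test it at small $h,c$. There we use the coordinates $(\epsilon,\varrho,q,\sigma)$, with $\epsilon=(\alpha+\beta)/Z$ and $\varrho=(\alpha-\beta)/(\alpha+\beta)$. Both $h$ and $c$ are analytic in these coordinates and are $O(\epsilon)$.

Let $\Phi$ be the local inverse of $s\mapsto sf(s)$, and let $m_n=(\alpha+\beta)^{n-1}\Phi^{(n)}(0)/\Phi'(0)$. From $S=\Phi(\omega)$,
\[
\frac{f_0j_2}{\alpha+\beta}=1+\varrho^2m_2,\qquad
\frac{f_0j_3}{\alpha-\beta}=1+3m_2+\varrho^2m_3,\qquad
\frac{f_0j_4}{\alpha+\beta}=1+(3+4\varrho^2)m_2+6\varrho^2m_3+\varrho^4m_4 .
\]
At $\epsilon=0$ we have $f=(s+t)M/[t+(1+k)s]$. Hence $m_n=\epsilon^{n-1}[\hat m_n+O(\epsilon)]$ with $\hat m_n$ independent of $\varrho$, and
\[
\hat m_2=\frac{2k}{t}-\frac{\sigma+4}{\sigma+2}.
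\]
Put $l_1=-\ln C^{(1)}=\ln(f_0/Z)$ and $l_n=\ln(C^{(n)}/C^{(1)})$ for $n=2,3,4$. Using Eq.~(\ref{R}) for $l_1$, we find
\begin{gather*}
l_3=\frac{6k\epsilon}{t}+O(\epsilon^2),\qquad
\frac{l_2}{l_3}=\frac{\varrho^2}{3}+O(\epsilon),\qquad
\frac{l_1}{l_3}=\frac{(p-q)^2+\varrho(p^2-q^2)}{12pq}+O(\epsilon),\\
\frac{l_4-l_3-4l_2}{l_3^2}=\frac{t^2\varrho^2}{36k^2}
\Big\{5(\hat m_3-\hat m_3^o)-(12+6\varrho^2)\big[\hat m_2^2-(\hat m_2^o)^2\big]\Big\}+O(\epsilon).
\end{gather*}
For $q>0$ these four functions of the ratios are analytic at $\epsilon=0$, and their Jacobian matrix in $(\epsilon,\varrho,q,\sigma)$ is triangular there. The first three diagonal entries are plainly not identically zero. The fourth is a polynomial in $\varrho$ whose $\varrho^4$ coefficient is a nonzero multiple of $\partial_\sigma\hat m_2\neq0$. This proves the claim.

Therefore $\theta\mapsto(p,C^{(1)},\dots,C^{(4)})$ is a local diffeomorphism at almost every point of $\mathcal B$, and also at some interior point with $p=1/2$. By the first fact, $p$ and the ratios have a joint density, under which the graph of a function has probability zero. By the second, the two classes adjacent to $p=1/2$ both have positive density on a common open set of ratios. The integral of the smaller of these two densities bounds the error of every classifier from below. $\square$

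\subsection{Mapping at known temperatures}

Suppose that $(h,c,\sigma)$ is known and $j_1\ne0$. Equation~(\ref{cum}) then converts measured cumulants into the $f_n$. The identity $R=Qf$ is linear in the unknowns:
\begin{equation}
\label{lin}
X(W_h-f)+Y(W_c-f)+k(W_k+sf)=(s+N+t)(M-f).
\end{equation}
With $\nu=N+t$, its first three orders in $s$ read
\begin{equation}
\label{three}
\begin{pmatrix}
W_h(0)-f_0&W_c(0)-f_0&W_k(0)\\
3h+2-f_1&3c+2-f_1&2hc+f_0\\
-f_2&-f_2&f_1
\end{pmatrix}
\begin{pmatrix}X\\Y\\k\end{pmatrix}
=\begin{pmatrix}\nu(Z-f_0)\\ \nu(G-f_1)+Z-f_0\\ \nu(1-f_2)+G-f_1\end{pmatrix}.
\end{equation}

\medskip\noindent\textbf{Result 2.} \emph{For almost every engine the matrix in Eq.~(\ref{three}) is invertible. The temperatures and $j_1,j_2,j_3$ then give $p_h=\sqrt{X/h}$ and $p_c=\sqrt{Y/c}$. The temperatures and $j_1,\dots,j_5$ give $p_h$ and $p_c$ for every engine with nonzero flux.}
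\medskip

The determinant is a rational function of $\theta$. At $h=c=p=q=0$ we have $f=M$, and the columns are $-(2u,\sigma+2,1)$, $-(2v,\sigma+2,1)$ and $(0,2\sigma+4,\sigma+4)$. The determinant there is
\begin{equation}
\label{det}
2\gamma(\sigma+2)^2\neq0,
\end{equation}
which proves the first part.

For the second part, let $(X',Y',k')$ solve the first five orders of Eq.~(\ref{lin}), and let $R',Q'$ be the associated polynomials. Then $R'Q-RQ'=O(s^5)$. This polynomial has degree at most four, so it vanishes. Since $R_2'=R_2$, its $s^4$ and $s^3$ coefficients give $k'=k$ and $X'+Y'=X+Y$. Thus $Q'=Q$ and $R'=R$, so that $(X'-X)(W_h-W_c)=0$. The $s$ coefficient of $W_h-W_c$ is $3\Delta$, and when $\Delta=0$ its constant term is $-\gamma K\ne0$. Hence $X'=X$ and $Y'=Y$. $\square$

\subsection{Temperatures from the reference engine}

Forming the ratios $C^{(n)}$ requires their denominators $j_n^o$. These denominators already determine the temperatures.

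\medskip\noindent\textbf{Result 3.} \emph{Among engines with nonzero flux in the region}
\begin{equation}
\label{region}
hK<u,\qquad cH<v,\qquad N\ge1/2,
\end{equation}
\emph{the cumulants $j_1^o,\dots,j_4^o$ determine $T_h,T_c,T_\ell$. This region contains $\mathcal B$. By Result 2, the seven numbers $j_1^o,\dots,j_4^o,j_1,j_2,j_3$ therefore give $p_h$ and $p_c$ exactly for almost every engine in $\mathcal B$.}
\medskip

In particular, the four-class accuracy on noise-free data is $100\%$ for any sampling density.

The inclusion of $\mathcal B$ follows from Eq.~(\ref{box}), which gives $hK<6$ and $cH<5.74$. For the rest of this subsection we drop the superscript $o$. We differentiate $S^3+GS^2+ZS=\omega$ four times and set $P=8j_1j_3+6j_2^2-2j_1^2$. This yields
\begin{gather}
(j_3-j_1)Z+6j_1j_2\,G=-6j_1^3,\qquad (j_4-j_2)Z+PG=-36j_1^2j_2,\label{GZ}\\
\alpha-\beta=Zj_1,\qquad \alpha+\beta=Zj_2+2Gj_1^2 .\label{ab}
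\end{gather}

We first show that the linear system (\ref{GZ}) for $(Z,G)$ is never singular. Let $d=(j_3-j_1)P-6j_1j_2(j_4-j_2)$ be its determinant, and put $\phi=j_2/|j_1|$ and $\chi=2G|j_1|/Z$. Eliminating $j_3$ and $j_4$ with Eq.~(\ref{GZ}) gives
\[
Zd=6j_1^3(36j_2^2-P)=36j_1^5\left[\phi^2+4\phi(\phi+\chi)-1+8j_1^2/Z\right].
\]
By Eq.~(\ref{ab}), $\phi+\chi\ge1$. Now take $Z_1=\sigma h$, $Z_2=u(K+c)$ and $Z_3=K(h+H)$, whose sum is at most $Z$. Each of the six terms of $G\alpha=uhK(u+v+h+c+H+K)$ occurs in $Z_1Z_2+Z_2Z_3+Z_3Z_1$, which is at most $Z^2/3$. So $G\alpha\le Z^2/3$, and by symmetry $G\beta\le Z^2/3$. It follows that $\chi=2G|\alpha-\beta|/Z^2\le2/3$ and $\phi\ge1/3$, which is the known Fano factor bound for a three-state cycle \cite{barato}. The square bracket is therefore positive, and Eqs.~(\ref{GZ}) and (\ref{ab}) fix $G,Z,\alpha,\beta$.

Next, put $\hat\alpha=h(1+c)=\alpha/(\sigma+\gamma)$ and $\hat\beta=c(1+h)=\beta/(\sigma-\gamma)$. Equation~(\ref{M}) becomes
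\begin{equation}
\label{quartic}
N=\frac{G-4-\sigma}{3},\qquad \Delta=\hat\alpha-\hat\beta,\qquad
Z=\frac23(\sigma+1)(G-1-\sigma)+2+(4-\gamma)\hat\alpha+(4+\gamma)\hat\beta .
\end{equation}
The last relation is a quartic equation for $\sigma$, and each root gives $h$ and $c$. We keep the root that satisfies Eq.~(\ref{region}) and reproduces $\alpha$ and $\beta$.

Suppose there were two such roots, with $u'-u=v'-v=\delta\neq0$. Then $N-N'=2\delta/3$, $\hat\alpha-\hat\alpha'=\xi\delta$ and $\hat\beta-\hat\beta'=\eta\delta$, where
\[
\xi=\frac{\hat\alpha+\hat\alpha'}{u+u'}\in(0,\tfrac12),\qquad \eta=\frac{\hat\beta+\hat\beta'}{v+v'}\in(0,\tfrac12).
\]
Both solutions obey the identity $(1+N)^2=1+2(\hat\alpha+\hat\beta)+\Delta^2$. Subtracting, with bars denoting averages over the two solutions, we get
\[
\tfrac23(1+\bar N)=(1+\bar\Delta)\xi+(1-\bar\Delta)\eta<\max\{1,\tfrac12(1+|\bar\Delta|)\}.
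\]
This is impossible, because $\bar N\ge1/2$ and $|\bar\Delta|\le\bar N$. $\square$

\subsection{Mapping without a reference engine}

In an experiment the coherence may be impossible to switch off. Our main result does not require it.

\medskip\noindent\textbf{Result 4.} \emph{Fix any $\gamma,t>0$. For almost every engine, no other engine has the same $j_1,\dots,j_6$. These six cumulants thus determine $p_h$, $p_c$, $T_h$, $T_c$ and $T_\ell$.}
\medskip

Put $w=1+k$, $A=w\alpha$, $B=w\beta$ and $z=Q_0/w$. The characteristic polynomial is encoded by the vector
\begin{equation}
\Psi(\theta)=(I,A,B,z,R_1,R_0).
\end{equation}
For $j_1\ne0$, invert $s=S(\lambda)$ as a power series $\lambda(s)$ and write $b(s)=e^{-\lambda(s)}-1=\sum_nb_ns^n$. Six cumulants fix $\lambda(s)$ through order $s^6$. By Eq.~(\ref{char}),
\begin{equation}
\label{F}
F(s)=\sum_nF_ns^n:=\frac{sR(s)}{s+z}=A\,(e^{\lambda(s)}-1)+B\,b(s).
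\end{equation}
Since $(s+z)F$ is a monic quartic,
\begin{equation}
\label{rec}
F_4+zF_5=F_5+zF_6=0,\qquad F_3+zF_4=1,\qquad R_n=F_n+zF_{n+1}\quad(n=0,1,2).
\end{equation}
In particular $F_4F_6=F_5^2$. This is a quadratic equation for $B/A$ whose coefficients are known from the data. For each root, Eq.~(\ref{rec}) gives first $z$, then the scale of $(A,B)$, and then $R$.

To be precise, an engine with the same six cumulants has $F'=(A'/A)(F+\mu b)+O(s^7)$, where $\mu=AB'/A'-B$. The condition $F_4'F_6'=F_5'^2$ has the roots
\begin{equation}
\label{mu}
\mu=0\qquad\text{and}\qquad \mu^*=-F_4\,\frac{b_6+2b_5/z+b_4/z^2}{b_4b_6-b_5^2}.
\end{equation}
The first leads to $\Psi(\theta)$ and the second to a spurious vector $\Psi^*(\theta)$. The Appendix shows that none of the denominators involved vanishes identically, so $\Psi^*$ is a rational map. It also proves the following two statements.

\medskip\noindent\textbf{Lemma A.} \emph{For almost every engine $\theta$, no other engine $\theta'$ has $\Psi(\theta')=\Psi(\theta)$.}

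\smallskip\noindent\textbf{Lemma B.} \emph{For almost every engine $\theta$, no engine $\theta'$ has $\Psi(\theta')=\Psi^*(\theta)$.}
\medskip

Together they prove Result 4. $\square$

The reconstruction needs only a search in one variable. Take either candidate vector and a trial value $\sigma\in(\gamma,I)$. Then $N=(I-\sigma)/4$, and the equation $h(1+c)/[c(1+h)]=Av/(Bu)$ has exactly one positive solution with $h+c=N$. Next $w=A/\alpha$, and $X,Y$ are the two numbers with sum $N+t-zw$ and product $hc(w-1)^2$. For almost every engine, exactly one admissible choice reproduces $R_1$ and $R_0$.

\subsection{Minimal number of cumulants}

\noindent\textbf{Result 5.} \emph{There are two open subsets of $\mathcal B$, with disjoint ranges of $p_h$, and a diffeomorphism between them that preserves $j_1,\dots,j_5$. The same is true with $T_h,T_c,T_\ell,j_1,j_2$ in place of $j_1,\dots,j_5$. Hence neither the six cumulants of Result 4 nor the three of Result 2 can be reduced.}
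\medskip

Equation~(\ref{char}) defines the cumulants as analytic functions of six independent variables $(h,c,\sigma,X,Y,k)$. Engines lie on the hypersurface $XY=hck^2$. We work near the point $(1,1,30,0,0,0)$, whose temperatures $(T_h,T_c,T_\ell)=(2.5,1.5,1)/\ln2$ are interior to the ranges of $\mathcal B$. At this point $u=20$, $v=10$, $A=80$, $B=40$, $z=3$, and
\[
M=s^2+40s+204,\qquad W_h=5s+94,\qquad W_c=5s+134,\qquad W_k=2s+180 .
\]
We look for the variations $\mathbf e=(\delta h,\delta c,\delta\sigma,x,y,\kappa)$ that leave the data stationary.

At fixed temperatures,
\begin{equation}
\label{df}
(s+N+t)\,\delta f=x(M-W_h)+y(M-W_c)-\kappa(W_k+sM).
\end{equation}
So $\delta j_1=\delta j_2=0$ means $110x+70y=180\kappa$ and $35(x+y)=206\kappa$. The solutions are the multiples of
\[
\mathbf e=(0,0,0,-203,409,35).
\]

With free temperatures, $\delta j_1=\dots=\delta j_5=0$ means $\delta\lambda(s)=O(s^6)$. By Eq.~(\ref{F}), this is equivalent to
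\[
s(\delta R-M\delta z)-\frac{\delta A}{A}\,s(s+3)M-\Big(\delta B-\frac BA\,\delta A\Big)(s+3)\,b(s)=O(s^6).
\]
Here $b^2-b=\zeta(1+b)$ with $\zeta=sM/40$, so $b=-\zeta+2\zeta^2-6\zeta^3+22\zeta^4-90\zeta^5+\cdots$. This gives $0<b_4<1.5\times10^4$ and $b_5<-2.9\times10^5$, and therefore $b_4+3b_5\neq0$. The $s^5$ and $s^4$ coefficients force $\delta A=\delta B=0$, which leaves $\delta R=M\delta z$. Written out, these conditions are
\begin{gather*}
\kappa+\frac{\delta\sigma}{40}+\delta h+\frac{\delta c}{2}=0,\qquad
\kappa+\frac{\delta\sigma}{20}+\delta c+\frac{\delta h}{2}=0,\\
(x+y+3\kappa)M+(s+3)\big[(\delta\sigma+3\delta h+3\delta c)s+6\delta\sigma+64\delta h+84\delta c\big]=xW_h+yW_c+\kappa W_k .
\end{gather*}
The solutions of these five linear equations are the multiples of
\[
\mathbf e=(-32,-36,80,-139,119,48).
\]

In both cases the data map has rank five. Its level sets are locally the flow lines of an analytic vector field that extends $\mathbf e$. In both cases also $x<0<y$ and $\kappa>0$.

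Take $q=1$, $q'=\sqrt{1+y}$ and $p=\sqrt{p'^2-x}$. As $p'$ runs from $0$ to $\infty$, the quantity $p'q'-pq$ runs from a negative value to $+\infty$, so it equals $\kappa$ for some $p'>0$. For this choice,
\[
(p'^2,q'^2,p'q')-(p^2,q^2,pq)=(x,y,\kappa).
\]
Start from the engine with the above temperatures and coherences $\sqrt\epsilon\,(p,q)$, and follow the flow for a time $\epsilon\vartheta$. Then
\[
\epsilon^{-2}(XY-hck^2)=(xy-\kappa^2)\,\vartheta(\vartheta-1)+O(\epsilon),
\]
with a remainder that is analytic in $\epsilon$ and $\vartheta$. Both roots of the leading term are simple. For small $\epsilon$ the flow line therefore crosses the set of engines transversally twice. The second crossing has coherences $\sqrt\epsilon\,[(p',q')+O(\epsilon)]$, with $p'<p$. By the implicit function theorem, neighboring flow lines define the required diffeomorphism. $\square$

\subsection{Application to inexact data and to KNN}

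Let $J(\theta)$ be the vector of seven numbers in Result 3, or of six in Result 4. If its differential had rank below five everywhere, the constant rank theorem would give an open set of engines that are not identifiable. The rank is therefore five almost everywhere. For almost every $\theta\in\mathcal B$ there is then a finite constant $L(\theta)$ such that
\begin{equation}
\label{lip}
|\theta'-\theta|\le L(\theta)\,|J(\theta')-J(\theta)|\qquad\text{for all }\theta'\in\mathcal B .
\end{equation}
Near $\theta$ this follows from the rank, and elsewhere from uniqueness and the compactness of $\mathcal B$.

If the data are measured with error at most $\varepsilon$, a least-squares fit over $\mathcal B$ thus recovers $\theta$ to within $2L(\theta)\varepsilon$. Equation~(\ref{lip}) also applies to learning from examples. Draw $n$ noise-free training engines independently from a continuous positive density on $\mathcal B$. In probability, one of them lies within $O(n^{-1/5})$ of $\theta$, and so the nearest neighbor in $J$ does too. Nearest-neighbor regression on undivided cumulants therefore has error $O(n^{-1/5})$ in probability. By dominated convergence its classification accuracy tends to $100\%$. Result 1 shows that this cannot happen with the ratios.

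\section{Conclusions}
\label{conc}

The noise-induced coherences of the four-level QHE are exact functions of a few photon cumulants, apart from a null set of engines. Dividing the first four cumulants by their incoherent values discards information that no learning algorithm can restore. Keeping numerators and denominators separate gives both coherences and all temperatures from two linear systems and one quartic equation. Without a reference engine, six cumulants are necessary and sufficient, and at known temperatures three are.

These statements concern long-time cumulants and assume that $r$, $g$, $\tau$ and the energies are known. The constant in Eq.~(\ref{lip}) depends on the engine and may be large, so the measurement time needed in practice remains to be assessed. We have also not computed the best accuracy attainable from the four ratios, beyond showing that it is below $100\%$.

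\appendix
\section{Proofs of Lemmas A and B}

We allow complex parameters, $\theta\in\Theta=\{hcw\ne0\}\subset\mathbb C^5$, and let $V$ be the Zariski closure of $\Psi(\Theta)$. ``Generic'' means outside a proper algebraic subset. The real points of such a subset form a null set. We use three standard facts \cite{mumford}. Images of constructible sets under regular maps are constructible, and their dimension is no larger. A constructible set has the same Euclidean and Zariski closure, and contains a dense Zariski-open part of that closure. A regular map from a variety of dimension at most $n$ to $\mathbb C^n$ has finite or empty generic fibers.

\subsection{Sequences of parameters}

Consider a sequence in $\Theta$ along which $I,A,B,z$ converge. Recall that
\begin{equation}
\label{XY}
X+Y=N+t-zw,\qquad XY=hc(w-1)^2 .
\end{equation}
After passing to a subsequence, one of three cases holds.

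\emph{Case (i): $h,c,w$ are bounded.} Then $\sigma,X,Y,R_1,R_0$ are bounded as well.

\emph{Case (ii): $h,c$ converge and $w\to\infty$.} Then $\alpha,\beta\to0$. Since $u-v\ne0$, the limit is one of the six points
\begin{equation}
\label{six}
h=c=0;\quad h=v=0;\quad c=u=0;\quad h=c=-1;\quad c=-1,\ v=0;\quad h=-1,\ u=0 .
\end{equation}
In each, the remaining coordinate is fixed by $\sigma+4N=I$. By Eq.~(\ref{XY}) we may assume $(X,Y)/w\to(x,y)$, with $x+y=-z$ and $xy=hc$. Equation~(\ref{char}) gives $R_0=O(w)$ and
\begin{equation}
\label{ell}
-R_1/w\to\ell:=(3h+2)x+(3c+2)y+2hc .
\end{equation}
For generic $I$, neither $3h+2$ nor $3c+2$ vanishes. The line $\ell=0$ then meets the conic $xy=hc$ in finitely many points. Hence $\ell\ne0$ for generic $(I,z)$.

\emph{Case (iii): $\Lambda=\max(|h|,|c|)\to\infty$.} Here $\alpha$ and $\beta$ cannot both stay bounded along a subsequence. Suppose they did, say with $|h|=\Lambda$. If $\sigma\to\infty$, we would need both $K\to0$ and $c\to0$. If $\sigma$ is bounded, then $c\to\infty$ and we would need both $u\to0$ and $v\to0$. Neither is possible.

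So $w\to0$ and $Q_0\to0$. By Eq.~(\ref{XY}), along a subsequence $(X,Y)$ equals $(h,c)$ or $(c,h)$ up to $o(\Lambda)$. We insert this and $\sigma=-4N+O(1)$ in Eq.~(\ref{R}). Up to errors $o(\Lambda^2)$ in $R_1$ and $o(\Lambda^3)$ in $R_0$,
\begin{equation}
\label{inf}
(R_1,R_0)\simeq
\begin{cases}
(16hc-12N^2,\ -32Nhc),&(X,Y)\simeq(h,c),\\
(4hc-9N^2,\ -8N^3),&(X,Y)\simeq(c,h).
\end{cases}
\end{equation}
In each line the two forms vanish together only at $h=c=0$. In particular $(R_1,R_0)$ is unbounded.

\subsection{Proof of Lemma A}

Call $\theta'$ a partner of $\theta$ if $\Psi(\theta')=\Psi(\theta)$ but the two points differ in $(h,c,\sigma,X,Y,k)$. Distinct engines always differ in these coordinates. The points that have a partner form a constructible set, and it suffices to show that this set is not Zariski dense.

Suppose it is dense. Its complement then has dimension at most four. So for generic $(I,A,B,z)$, all but finitely many points with these four values have a partner. Fix such values.

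The pair $(h,c)$ lies on the plane cubic $B\alpha=A\beta$, with $\sigma=I-4N$. Its leading form is $4(A-B)Nhc$, so it has three simple branches at infinity. On one of them $h\to\infty$ and $c=c_\infty+O(1/N)$, where $c_\infty=B/(A-B)$. There $w=O(N^{-2})$. We take for $X$ the smaller root of Eq.~(\ref{XY}), so that
\[
X=c+O(1/N),\qquad Y=N+t-c+O(1/N).
\]
This defines a branch $\mathcal H$ on which $h,c,\sigma,X,Y,k$ are meromorphic functions of $1/N$ near zero. Equation~(\ref{R}) gives
\begin{align}
R_1&=-9N^2+(3I-t-\gamma+4c_\infty)N+O(1),\nonumber\\
R_0&=-8N^3+(2I-8-8t-\gamma)N^2+O(N).
\label{branch}
\end{align}
Exchanging hot and cold gives a mirror branch $\mathcal H'$. It obeys Eq.~(\ref{branch}) with $\gamma$ replaced by $-\gamma$ and $c_\infty$ replaced by $h_\infty=A/(B-A)$.

Let $\theta$ tend to infinity along $\mathcal H$, and choose partners $\theta'$. Then $R_1\to\infty$ and $R_0^2/R_1^3\to-64/729$. We apply the three cases to the partners. Case (i) is excluded because $R_1$ is unbounded. Case (ii) is excluded because $\ell\ne0$ implies $R_0^2/R_1^3\to0$. In case (iii) the cubic forces $Nhc=o(\Lambda^3)$. Equation~(\ref{inf}) then gives $R_0^2/R_1^3\to0$, unless its second line holds with $hc=o(\Lambda^2)$. Hence a subsequence of partners tends to infinity along $\mathcal H$ or $\mathcal H'$.

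On $\mathcal H$, the ratio $R_1/R_0=9/(8N)+O(N^{-2})$ is an analytic function of $1/N$ with nonzero derivative at zero. It is therefore injective near zero, and the partners cannot lie on $\mathcal H$.

If they lie on $\mathcal H'$, equality of $R_1$ and $R_0$ first gives $N'/N\to1$. The next order then gives
\[
24(N'-N)\to2\gamma,\qquad 18(N'-N)\to2\gamma+4(h_\infty-c_\infty).
\]
These limits require $\gamma(A-B)=8(A+B)$, which fails for generic $A,B$. This contradiction proves the lemma. $\square$

\subsection{Proof of Lemma B}

Let $\Pi$ be the three-dimensional subspace $\{A=B,\ z=0,\ R_0=0\}$ of $\mathbb C^6$. We show that limits of $\Psi^*$ are Zariski dense in $\Pi$, whereas $V$ does not contain $\Pi$.

\emph{Limits of $\Psi^*$.} The coefficient $F_4=-R(-z)/z^4$ is not identically zero, since it diverges on $\mathcal H$. The same holds for $F_5=-F_4/z$. Let $\theta$ approach an engine with $\alpha=\beta$ and $f_2\ne0$, through engines with $j_1F_4\neq0$. Then $j_1\to0$, while $j_2$ has a positive limit and the higher cumulants stay bounded.

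Put $s_*=j_1^2/(2j_2)$ and $\lambda=(j_1/j_2)\tilde\lambda$. Coefficient by coefficient, $S/s_*=2\tilde\lambda+\tilde\lambda^2+O(j_1)$. Inverting this series gives
\[
b_n=-\frac{j_1}{j_2}\,s_*^{-n}\left[\binom{1/2}{n}+o(1)\right].
\]
Thus $s_*b_5/b_4\to-7/10$ and $s_*b_6/b_5\to-3/4$, so $b_5^2/(b_4b_6)\to14/15$. Equation~(\ref{mu}) gives $\mu^*b_4=-15F_4[1+o(1)]$. It follows that $\mu^*$ and $\mu^*b_n$ for $n\le3$ tend to zero, and that
\[
z^*=-\frac{F_4+\mu^*b_4}{F_5+\mu^*b_5}=\frac43\,s_*[1+o(1)]\to0 .
\]
The normalizing factor $F_3+\mu^*b_3+z^*(F_4+\mu^*b_4)$ tends to $F_3=wf_2\neq0$. So no denominator in the definition of $\Psi^*$ vanishes identically. Moreover, $\Psi^*$ tends to the point of $\Pi$ with
\begin{equation}
\label{limit}
A^*=B^*=\alpha/f_2,\qquad R_1^*=f_0/f_2,\qquad R_2^*=f_1/f_2 .
\end{equation}

These points fill an open set of real points of $\Pi$, provided that $(f_0,f_1,f_2)/\alpha$ has rank three somewhere on $\alpha=\beta$. To check this, fix $\sigma$ and move along the curve $\alpha=\beta$ at small $h,c$. At $p=q=0$ the map equals $(Z,G,1)/\alpha$, and its derivative $\mathbf n$ along the curve is nonzero. By Eqs.~(\ref{df}) and (\ref{det}), its derivative $T$ with respect to $(X,Y,k)$ is invertible. At coherences $\epsilon(p,q)$, the three partial derivatives, with the last two divided by $\epsilon$, tend to
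\[
\mathbf n,\qquad T(2hp,0,q),\qquad T(0,2cq,p).
\]
The plane spanned by $(2hp,0,q)$ and $(0,2cq,p)$ has normal $(cq^2,hp^2,-2hcpq)$. These normals span $\mathbb R^3$ as $p,q>0$ vary, so one of the planes misses $T^{-1}\mathbf n$. For this choice and small $\epsilon$ the rank is three, and $f_2$ is close to one.

\emph{A generic point of $\Pi$ is not in $V$.} Suppose $\Psi\to(I,A,A,0,R_1,0)$ along a sequence in $\Theta$, with $(I,A,R_1)$ generic. Case (iii) is excluded because $R_1$ and $R_0$ are bounded.

In case (i), since $A\neq0$, a subsequence converges in $\Theta$. The limit obeys
\[
\alpha=\beta,\qquad hp^2+cq^2=N+t,\qquad (p-q)^2(\sigma hc+\alpha)=0 .
\]
If $p=q$, then $(h,c,\sigma)$ lies on a surface, and $Np^2=N+t$ fixes $p$ up to sign. Otherwise $c(2\sigma+\gamma)=-(\sigma+\gamma)$ and $h(2\sigma-\gamma)=-(\sigma-\gamma)$. These relations fix $h$ and $c$ in terms of $\sigma$, and $(p,q)$ lies on a conic. Both families have dimension at most two, so their images miss a generic point of $\Pi$.

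In case (ii), boundedness of $R_1$ requires $\ell=0$, with $y=-x$ and $x^2=-hc$. If $hc\neq0$ in the limit, this means $9\Delta^2+4hc=0$. That equation fails at the last three points of Eq.~(\ref{six}) for generic $I$.

There remain the limits with $hc=0$. By symmetry we take $h\to0$. Then $kh$ tends to $A/(uK)$, which is finite and nonzero for generic $I$, and $k(\alpha+\beta)\to2A$. So $kW_k$ is bounded, and by Eq.~(\ref{char}) so is $XW_h+YW_c$. The pair $(W_h,W_c)$ tends to
\[
\big(2(s+v+2),\,2(s+u+2)\big)\ \text{ at }h=c=0,\qquad
\big(2(s+3c+2),\,(3c+2)(s+\gamma+2)\big)\ \text{ at }h=v=0 .
\]
For generic $I$ each pair is linearly independent, so $X$ and $Y$ are bounded. Since $XY=(kh)(kc)$ and $k\to\infty$, this forces $c\to0$. In the limit $\sigma=I$, and
\[
4uvXY=A^2,\qquad 2(v+2)X+2(u+2)Y=tZ-2A,\qquad R_1=Z+tG-2(X+Y).
\]
For given generic $(I,A)$, the first two equations have at most two solutions. They allow at most two values of $R_1$, so a generic value is again excluded.

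Hence $\Pi\not\subset V$. If $\Psi^*$ took all its values in $V$, then $V$ would contain the limits (\ref{limit}), and therefore all of $\Pi$. So some polynomial that vanishes on $V$ becomes a nonzero rational function when composed with $\Psi^*$. This function vanishes only on a null set of engines. $\square$

\end{document}
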